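\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\simplex}{\mathcal{S}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\diam}{diam}

\title{Coupled Dual Averaging for Distributed Optimization:\\
Martingale Transforms and Optimal Network Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in a network wish to minimize the average of their private
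nonsmooth convex functions while talking only to their neighbors. In the
Euclidean norm it is known that, after $T$ rounds, the network need only
affect an error term of order $1/T$. In other norms, the known bounds
either multiply the leading $1/\sqrt{T}$ term by a network factor, as
distributed dual averaging does, or lose a power of the dimension. We
give a dual averaging algorithm for an arbitrary norm whose network
penalty is additive and is controlled by a martingale transform constant
of the feasible set. On the $d$-dimensional simplex the algorithm is
explicit, and on a cycle of $n$ nodes its error is of order
$\sqrt{\log d/T}+n\log d/T$. We prove that this rate, and its analogues
for grids, geometric graphs and expanders, are optimal up to constants in
high dimension. We also determine the minimax error for high powers of
any normed convex set on a broad class of graphs. One consequence is that
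the Euclidean rate fails for general proximal functions.
\end{abstract}

\section{Introduction}

This paper asks how many rounds a network of $n$ agents needs in order to
minimize the average of $n$ nonsmooth convex functions, one held by each
agent. Our interest is in problems whose natural norm is not Euclidean.
Fitting mixture weights or combining many predictors, for example, leads
to functions on the probability simplex that are Lipschitz in the
$\ell_1$-norm. Treating such a problem as Euclidean costs a power of the
dimension $d$.

Duchi, Agarwal and Wainwright~\cite{DAW} studied the question in an
arbitrary norm. Suppose that the functions are $L$-Lipschitz, that a
strongly convex proximal function is at most $R^2$ at the optimum, and
that the communication matrix has spectral gap $\gamma$. After $T$
rounds, their distributed dual averaging method has error
\begin{equation}\label{eq:daw}
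\order\Big(\frac{RL}{\sqrt T}\cdot\frac{\log(T\sqrt n)}{\sqrt\gamma}\Big).
\end{equation}
The Euclidean case has since been settled. Following Lan, Lee and
Zhou~\cite{LLZ}, Scaman et al.~\cite{SBBLM} showed that the optimal rate
there is
\begin{equation}\label{eq:euclid}
\frac{RL}{\sqrt T}+\frac{RL}{T\sqrt\gamma},
\end{equation}
so that the network enters only a lower-order term. For other norms, the
best dimension-free bound we know of is $\order(RL\sqrt{\Delta/T})$,
where $\Delta=\order(\log n/\sqrt\gamma)$ is the diameter of the network.
In that bound the network still multiplies the leading term.

We make two contributions. The first is an algorithm, \emph{coupled dual
averaging}, which uses one subgradient and broadcasts one vector per node
in each round. In every norm its error is
\begin{equation}\label{eq:intro}
\order\Big(\frac{RL}{\sqrt T}+\frac{\kappa_T L\,\Delta}{T}\Big),
\end{equation}
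where $\kappa_T$ is the largest expected norm of the alternating sum of
the increments of a $T$-step martingale in the feasible set. Since
$\kappa_T\le R\sqrt{2T}$, this is never worse in order
than~\eqref{eq:daw}. For the simplex, the spectrahedron and $\ell_p$
balls, $\kappa_T$ is bounded in $T$ and at most logarithmic in $d$. The
second contribution is a set of lower bounds, valid for all randomized
algorithms, which show that this martingale constant is the right one.

As an illustration, take the simplex with $L=1$ and a cycle of $n$
nodes. To reach accuracy $\epsilon$, the bound~\eqref{eq:daw} asks for
about $n^2\log d/\epsilon^2$ rounds. The later bounds ask for
$n\log d/\epsilon^2$ rounds or for a number polynomial in $d$. We show
that
\[
\order\Big(\frac{\log d}{\epsilon^2}+\frac{n\log d}{\epsilon}\Big)
\]
rounds suffice, and that in high dimension neither term can be reduced by
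more than a constant factor.

Section~\ref{sec:setup} sets up the problem and the algorithm.
Section~\ref{sec:results} states the results, and
Section~\ref{sec:related} compares them with earlier work.
Sections~\ref{sec:basic} and~\ref{sec:rates} analyze coupled dual
averaging. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the minimax
upper and lower bounds.

\medskip\noindent\textbf{Notation:} The all-ones vector is $\one$, and
$\simplex_d=\{x\in\R^d: x\ge0,\ \ip{\one}{x}=1\}$ is the simplex, with
$d\ge2$. The simplex always carries the $\ell_1$-norm. The symbols
$\order$, $\Omega$ and $\Theta$ hide absolute constants.

\section{Problem set-up and algorithm}\label{sec:setup}

We first fix the model, then introduce the two ingredients of the
algorithm: a rule that couples neighboring nodes, and a set of edge
weights.

\subsection{Distributed minimization}

Let $G=(V,E)$ be a connected undirected graph on $n\ge2$ nodes, with
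diameter $\Delta$. Let $\X\subset\R^d$ be a compact convex set with more
than one point, and let $\|\cdot\|$ be a norm with dual $\|\cdot\|_*$.
The problem is
\[
\min_{x\in\X}\ f(x):=\frac1n\sum_{i=1}^n f_i(x).
\]
Each $f_i$ is convex. Node $i$ has an oracle that, given $x\in\X$,
returns $f_i(x)$ and a subgradient $g$ with $\|g\|_*\le L$. In particular
$f_i$ is $L$-Lipschitz on $\X$. In a \emph{round}, each node may query
its oracle once, compute, and then send messages to its neighbors
$N(i)$. After $T$ rounds node $i$ outputs a point $\widehat x_i\in\X$.
The \emph{minimax error} is
\[
\err_T(G,\X):=\inf\ \sup\ \max_{i\in V}\
\E f(\widehat x_i)-\min_\X f .
\]
The infimum is over randomized algorithms that know $G$, $\X$, the norm,
$L$ and $T$, with no limit on message length. The supremum is over
functions and oracles.

A \emph{proximal function} is a continuous $\psi:\X\to[0,R^2]$ that is
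$1$-strongly convex for $\|\cdot\|$. It defines the map
\[
\Pi(z,\alpha):=\argmin_{x\in\X}\Big\{\ip zx+\frac1\alpha\psi(x)\Big\},
\]
which is continuous in $z$. The paper~\cite{DAW} allows unbounded $\X$
and assumes $\psi(x^*)\le R^2$ for a known $R$. That setting reduces to
ours on replacing $\X$ by $\{x\in\X:\psi(x)\le R^2\}$. On $\simplex_d$ we
use $\psi(x)=\log d+\sum_k x_k\log x_k$, so that $R^2=\log d$.

To state spectral bounds, let $P$ be any doubly stochastic matrix whose
off-diagonal entries vanish outside $E$, with gap
$\gamma:=1-\sigma_2(P)>0$. Its conductance is
\[
h:=\min_{0<|S|\le n/2}\ \frac{P(S,S^c)}{|S|},
\qquad P(S,S^c):=\sum_{i\in S,\,j\notin S}P_{ij}.
\]

\subsection{Martingale constants and coupling rules}

Taking suprema over martingales $M_0,\dots,M_N$ with values in $\X$,
define
\[
\kappa_N:=\sup\ \E\Big\|\sum_{k=1}^N(-1)^k(M_k-M_{k-1})\Big\|,
\qquad
\rho_N:=\sup\ \sum_{k=1}^N\E\|M_k-M_{k-1}\| .
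\]
Both sequences are non-decreasing, and
\begin{equation}\label{eq:chain}
\tfrac12\diam\X\ \le\ \kappa_1\ \le\ \kappa_N\ \le\ \rho_N\ \le\
R\sqrt{2N}.
\end{equation}
For the first inequality, step from the midpoint of a diameter to a
random endpoint. For the last, sum the bounds
$\frac12\E\|M_k-M_{k-1}\|^2\le\E\psi(M_k)-\E\psi(M_{k-1})$ and apply
Cauchy--Schwarz.

The algorithm uses a deterministic counterpart of the bound $\kappa_T$.

\begin{definition}
A \emph{coupling rule} with horizon $T$ and cost $K$ is a family of
continuous maps $\xi_t:\X^t\to\R^d$, $1\le t\le T$, such that for some
fixed $v\in\R^d$ and all $w_1,\dots,w_{T+1}\in\X$,
\begin{equation}\label{eq:rule}
\Big\|v+\sum_{t=1}^T(-1)^tw_t\Big\|
+\sum_{t=1}^T\ip{\xi_t(w_1,\dots,w_t)}{w_{t+1}-w_t}\ \le\ K .
\end{equation}
\end{definition}

On the simplex we use the following rule, in which all operations are
coordinatewise:
\begin{equation}\label{eq:simplexrule}
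a_0=0,\qquad a_t=w_t+\frac{\one}{d}-a_{t-1},\qquad
\xi_t=2\log\Big(w_t+\frac{\one}{d}\Big)
-\frac{a_{t-1}}{\sqrt{a_{t-1}^2+a_t^2}} .
\end{equation}

\subsection{Coupled dual averaging}

Call edge weights $c_{ij}=c_{ji}\ge0$ \emph{admissible} if, for all
$u_1,\dots,u_n\in\R^d$ with mean $\bar u$,
\begin{equation}\label{eq:admissible}
\sum_{i=1}^n\|u_i-\bar u\|\le\sum_{\{i,j\}\in E}c_{ij}\|u_i-u_j\| .
\end{equation}
Their \emph{load} is $\tau:=\frac1n\sum_{\{i,j\}\in E}c_{ij}$.

Fix admissible weights, a coupling rule, and non-increasing stepsizes
$\alpha(t)>0$. For neighbors $i,j$, apply the rule to the sequence of
iterates that alternates between the two nodes and ends at $i$:
\[
\xi_{ij}(t):=\xi_t\big(\dots,x_i(t-2),\,x_j(t-1),\,x_i(t)\big),
\qquad \xi_{ij}(0):=0 .
\]
Start from $z_i(0)=g_i(0)=0$. In round $t$, node $i$ finds
$(z_i(t),x_i(t))$ such that
\begin{subequations}\label{eq:alg}
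\begin{align}
z_i(t)&=z_i(t-1)+g_i(t-1)
+L\sum_{j\in N(i)}c_{ij}\big(\xi_{ij}(t)-\xi_{ji}(t-1)\big),\\
x_i(t)&=\Pi(z_i(t),\alpha(t)).
\end{align}
\end{subequations}
It then obtains $g_i(t)\in\partial f_i(x_i(t))$ and broadcasts $x_i(t)$.

The update is implicit, because $\xi_{ij}(t)$ depends on $x_i(t)$.
Everything else in it is already known to node $i$, and a solution exists
by Brouwer's theorem. With the rule~\eqref{eq:simplexrule}, the update
amounts to minimizing a separable strictly convex function over
$\simplex_d$ (Section~\ref{sec:rules}). In that case it does not depend
on $T$, and it stores a constant number of vectors per neighbor.

\section{Main results and consequences}\label{sec:results}

This section collects the statements; the proofs begin in
Section~\ref{sec:basic}.

\subsection{Convergence of coupled dual averaging}

Let $\bar x(T):=\frac1{nT}\sum_{i=1}^n\sum_{t=1}^Tx_i(t)$.

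\begin{theorem}[Basic convergence result]\label{thm:basic}
Run the updates~\eqref{eq:alg} with a coupling rule of horizon $T$ and
cost $K$, and with admissible weights of load $\tau$. For every
$x^*\in\X$,
\[
f(\bar x(T))-f(x^*)\le\frac{\psi(x^*)}{T\alpha(T)}
+\frac{L^2}{2T}\sum_{t=1}^T\alpha(t)+\frac{2LK\tau}{T}.
\]
\end{theorem}

The first two terms are the bound for dual averaging on one machine. The
third is the whole price of the network. It does not involve the
stepsizes, so they can be tuned as if there were no network. It is a
product of $K$, which depends only on the geometry, and $\tau$, which we
bound in terms of the graph alone.

\subsection{Convergence rates and network topology}

We begin with the geometric factor.

\begin{proposition}\label{prop:rules}
\emph{(a)} For every norm, set $\X$ and horizon $T$, there is a coupling
rule of cost $3\kappa_T$.
\emph{(b)} On $\simplex_d$, the rule~\eqref{eq:simplexrule} has cost
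$4\log d+2$ for every horizon.
\end{proposition}

Given $T\ge4\Delta$ rounds, we run~\eqref{eq:alg} for $T-2\Delta$ rounds
with $\alpha(t)=R/(L\sqrt t)$. In the last $2\Delta$ rounds we sum the
local time averages up a breadth-first tree and send the result back
down. Every node then outputs $\widehat x_i=\bar x(T-2\Delta)$.

\begin{theorem}[Rates based on spectral gap]\label{thm:rates}
Let $T\ge4\Delta$. With the rules of Proposition~\ref{prop:rules} and the
weights of Lemma~\ref{lem:weights}, the following hold for all $i\in V$
and $x^*\in\X$.
\begin{enumerate}
\item[(a)] For every norm and proximal function,
\[
f(\widehat x_i)-f(x^*)\le\frac{3RL}{\sqrt T}
+\frac{24\,\kappa_TL\,\Delta}{T}
\le\frac{3RL}{\sqrt T}
+\frac{24\,\kappa_TL}{T}\cdot\frac{\log_2(4n)}{\sqrt{\gamma}} .
\]
\item[(b)] On the simplex $\simplex_d$,
\[
f(\widehat x_i)-f(x^*)\le3L\sqrt{\frac{\log d}{T}}
+\frac{28L\log d}{T}\,\min\Big\{2\Delta,\frac1h\Big\}.
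\]
\end{enumerate}
\end{theorem}

By~\eqref{eq:chain}, part (a) always gives the rate~\eqref{eq:daw}
without the factor $\log T$. Classical martingale inequalities give much
more. Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$.
Burkholder~\cite{Bur84} proved that changing the signs of the increments
of a real martingale multiplies its $L^p$-norm by at most $p^*-1$.
Summing $p$th powers over coordinates gives
\[
\kappa_T\le(p^*-1)\diam\X\qquad\text{in the $\ell_p$-norm,}
\]
for all $T$ and $d$. Randrianantoanina~\cite{Ran} proved the same
inequality, with constant $\order(p^*)$, for martingales in the Schatten
$p$-class. For $p=1+1/\log d$, the Schatten $p$-norm of a $d\times d$
matrix is within a factor $e$ of its trace norm. Hence
$\kappa_T=\order(\log d)$ for the spectrahedron in the trace norm.

For the four graph families considered in~\cite{DAW}, part (b) reads as
follows.

\begin{corollary}\label{cor:graphs}
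On $\simplex_d$, for $T\ge4\Delta$, the error at every node is
\[
\order\Big(L\sqrt{\frac{\log d}{T}}+\tau_G\,\frac{L\log d}{T}\Big),
\]
where $\tau_G$ takes the following values.
\begin{enumerate}
\item[(a)] For $k$-connected paths and cycles with $k\le n/2$,
$\tau_G=n/k$.
\item[(b)] For $k$-connected $\sqrt n\times\sqrt n$ grids with
$k\le\sqrt n$, $\tau_G=\sqrt n/k$.
\item[(c)] For random geometric graphs on the unit square with radius
$r\le1$ and $nr^2/\log n\to\infty$, $\tau_G=1/r$ with high probability.
\item[(d)] For expanders, meaning $\gamma=\Omega(1)$, $\tau_G=1$.
\end{enumerate}
\end{corollary}

These rates cannot be improved. Say that $G$ is
\emph{$(\theta,D)$-separated} if it has two sets of nodes, each of size
at least $\theta n>0$, at distance at least $D$, where $D\ge1$ is an
integer. Put
\[
m_0:=\big\lceil2^{17}\,T^4\log(14nT^2)\big\rceil .
\]

\begin{proposition}\label{prop:simplexlower}
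Let $d\ge m_0^4$ and $b=\lfloor\frac14\log_2d\rfloor$. For every graph,
\[
\err_T(G,\simplex_d)\ge\frac L{64}\min\Big\{1,\sqrt{b/T}\Big\}.
\]
If $G$ is $(\theta,D)$-separated, then also
\[
\err_T(G,\simplex_d)\ge\frac{\theta L}{32}
\min\Big\{1,\frac{b}{\lceil T/D\rceil}\Big\}.
\]
\end{proposition}

Each graph in Corollary~\ref{cor:graphs} is
$(\Omega(1),\Omega(\tau_G))$-separated (Section~\ref{sec:corproof}). So
for $d\ge m_0^4$, the bound of the corollary is the minimax error up to a
constant factor whenever it is below the trivial level $L$. This includes
both powers of $\log d$.

\subsection{Minimax rates in an arbitrary geometry}

If $\kappa_N$ grows with $N$, it pays to couple the nodes only once every
$\order(\Delta)$ rounds. The next algorithm does so. It sends longer
messages, and it needs no proximal function.

\begin{theorem}[Minimax upper bound]\label{thm:upper}
For every graph, norm, set $\X$ and $T\ge1$,
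\[
\err_T(G,\X)\le
\frac LT\big(13\,\rho_T+6\,\Delta\,\kappa_{\lceil T/\Delta\rceil}\big).
\]
\end{theorem}

No such bound is tight in a fixed dimension as $T\to\infty$, since
cutting-plane methods converge geometrically. We therefore raise the
dimension without changing the constants. Give the power $\X^m$ the norm
$\frac1m\sum_{l=1}^m\|x^l\|$. It has the same $\kappa_N$ and $\rho_N$ as
$\X$, because each component of a martingale is a martingale. The
function $\frac1m\sum_l\psi(x^l)$ is a proximal function for it with the
same $R$.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
For every graph, norm and set $\X$, and all $m\ge m_0$,
\[
\err_T(G,\X^m)\ge\frac{L\rho_T}{32\,T}.
\]
If $G$ is $(\theta,D)$-separated and $N=\lceil T/D\rceil$, then also
\[
\err_T(G,\X^m)\ge\frac{\theta L\kappa_N}{16\,N}.
\]
\end{theorem}

Suppose that $G$ is $(\Omega(1),\Omega(\Delta))$-separated, as paths,
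cycles, grids and random geometric graphs are. For $T\ge\Delta$ and
$m\ge m_0$, the two theorems give, in every geometry,
\begin{equation}\label{eq:minimax}
\err_T(G,\X^m)=\Theta\Big(\frac LT
\big(\rho_T+\Delta\,\kappa_{\lceil T/\Delta\rceil}\big)\Big).
\end{equation}
The network term in~\eqref{eq:minimax} is of order $1/T$ exactly as long
as $\kappa_N$ stays bounded. A proximal function alone does not ensure
this.

\begin{corollary}\label{cor:worst}
If $G$ is $(\theta,D)$-separated and $T\ge D$, there are a norm, a set
$\X$ and a proximal function for which
$\err_T(G,\X)\ge\frac{\theta}{40}RL\sqrt{D/T}$.
\end{corollary}

On a cycle, the best rate that can be stated in the variables
of~\eqref{eq:daw} is therefore $\Theta(RL\gamma^{-1/4}/\sqrt T)$. The
Euclidean rate~\eqref{eq:euclid} does not hold under the assumptions
of~\cite{DAW}.

\section{Related work}\label{sec:related}

We can now compare the results with earlier ones and identify the ideas
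we have borrowed.

The Euclidean theory is due to Arjevani and Shamir~\cite{AS}, Lan et
al.~\cite{LLZ} and Scaman et al.~\cite{SBBLM}. Kovalev et
al.~\cite{KBGF} extended it to time-varying networks. We do not improve
these Euclidean rates, which are optimal. On the simplex, however, the
Euclidean Lipschitz constant can be of order $L\sqrt d$. Lan et al.\
allow a general primal norm, but they measure the multipliers of the
consensus constraint in the Euclidean norm, which again can cost
$\sqrt d$. Theorem~\ref{thm:rates}(b) replaces this factor by $\log d$.
The bound $\order(RL\sqrt{\Delta/T})$ comes from running a centralized
method over a spanning tree (see~\cite{SBBLM}), and accelerated gossip
gives the analogous $\gamma^{-1/4}$ scaling for online
problems~\cite{WWSZ,YYJWZ}. What is new in Corollary~\ref{cor:worst} is
that this scaling is necessary for fixed functions and exact
subgradients. Other non-Euclidean decentralized
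methods~\cite{Rog,QZMZ} address smooth saddle-point or relatively smooth
problems.

The closest precursor of Theorem~\ref{thm:rates}(b) is Sherman's area
convexity~\cite{She}, which solves box-simplex games in
$\order(\log d/\epsilon)$ iterations. Jambulapati and Tian~\cite{JT}
refined it and gave a matrix version. An $\ell_1$ penalty on disagreement
is a game of this kind, and this suggested the rate we prove. We know of
no statement of that rate for decentralized optimization, and our proof
is different. On the Euclidean unit ball, $\xi_t=a_t:=w_t-a_{t-1}$ is a
coupling rule of cost $1$. With it, our edge updates become the
reflections of the primal-dual method of multipliers~\cite{SHK}.

Certifying a martingale transform inequality by a biconvex function is
Burkholder's method~\cite{Bur81,Bur84}. The equivalence of martingale and
pathwise inequalities in Lemma~\ref{lem:pathwise} is
known~\cite{BHP,BN,RS17}. Foster, Rakhlin and Sridharan~\cite{FRS} used
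Burkholder functions for adaptive online learning. Srebro, Sridharan and
Tewari~\cite{SST} tied regret and mirror descent to martingale type, and
$\rho_T$ plays that role here. To our knowledge, the link between
martingale transforms and communication is new.

Our hard instances use two familiar devices. One is a maximum of shifted
affine functions hidden by concentration, from the theory of parallel
optimization~\cite{Nem,DG,NSB}. The other is the division of a chain into
odd and even links held by distant nodes~\cite{AS,SBBLM}. The new step is
to build the chain from an arbitrary martingale.

\section{Basic convergence analysis for coupled dual averaging}
\label{sec:basic}

The proof of Theorem~\ref{thm:basic} adds one inequality for each node to
one inequality for each edge.

\subsection{Setting up the analysis}

The node inequality is the standard bound for dual averaging when part of
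each linear loss is known in advance~\cite{Nes,RS13}. We prove it in
Appendix~\ref{app:da}.

\begin{lemma}\label{lem:da}
Let $g(t),p(t)\in\R^d$ be arbitrary, and suppose that
$x(t)=\Pi\big(\sum_{s<t}g(s)+\sum_{s\le t}p(s),\alpha(t)\big)$ for
$1\le t\le T$. For every $x^*\in\X$,
\[
\sum_{t=1}^T\ip{g(t)+p(t)}{x(t)-x^*}\le\frac{\psi(x^*)}{\alpha(T)}
+\frac12\sum_{t=1}^T\alpha(t)\|g(t)\|_*^2 .
\]
\end{lemma}

We also use summation by parts. If $\xi_0=0$ and $w_{T+1}=x^*$, then
\begin{equation}\label{eq:parts}
\sum_{t=1}^T\ip{\xi_t-\xi_{t-1}}{x^*-w_t}
=\sum_{t=1}^T\ip{\xi_t}{w_{t+1}-w_t}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:basic}}

Write $u_i=\frac1T\sum_tx_i(t)$, and let
\[
\Gamma=\frac{\psi(x^*)}{\alpha(T)}+\frac{L^2}2\sum_{t=1}^T\alpha(t),
\qquad
Q_{ij}=\sum_{t=1}^T\ip{\xi_{ij}(t)-\xi_{ji}(t-1)}{x^*-x_i(t)} .
\]
Apply Lemma~\ref{lem:da} at node $i$, with $p(t)$ equal to the coupling
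term in~\eqref{eq:alg}. By convexity,
\begin{equation}\label{eq:node}
T\big(f_i(u_i)-f_i(x^*)\big)\le\sum_{t=1}^T\ip{g_i(t)}{x_i(t)-x^*}
\le\Gamma+L\sum_{j\in N(i)}c_{ij}Q_{ij}.
\end{equation}

Now fix an edge $\{i,j\}$. Let $(w_t,w'_t)=(x_i(t),x_j(t))$ for even
$t\le T$, and $(w_t,w'_t)=(x_j(t),x_i(t))$ for odd $t\le T$. Set
$w_{T+1}=w'_{T+1}=x^*$. The $2T$ terms of $Q_{ij}+Q_{ji}$ are exactly the
terms on the left of~\eqref{eq:parts} for the two sequences $w$ and $w'$.
Applying~\eqref{eq:rule} to each sequence gives
\[
Q_{ij}+Q_{ji}\le2K-\Big\|v+\sum_{t=1}^T(-1)^tw_t\Big\|
-\Big\|v+\sum_{t=1}^T(-1)^tw'_t\Big\| .
\]
Since $(-1)^t(w_t-w'_t)=x_i(t)-x_j(t)$, the triangle inequality yields
\begin{equation}\label{eq:edge}
Q_{ij}+Q_{ji}\le2K-T\|u_i-u_j\| .
\end{equation}

Sum~\eqref{eq:node} over $i$, insert~\eqref{eq:edge}, and divide by $nT$:
\[
\frac1n\sum_{i=1}^nf_i(u_i)
+\frac Ln\sum_{\{i,j\}\in E}c_{ij}\|u_i-u_j\|
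\le f(x^*)+\frac\Gamma T+\frac{2LK\tau}T .
\]
The mean of the $u_i$ is $\bar x(T)$. By~\eqref{eq:admissible} and the
Lipschitz property, the left side is at least $f(\bar x(T))$. \qed

\section{Convergence rates, coupling rules, and network topology}
\label{sec:rates}

We bound the cost $K$ in Section~\ref{sec:rules} and the load $\tau$ in
Section~\ref{sec:weights}.

\subsection{Proof of Proposition~\ref{prop:rules}}\label{sec:rules}

The following lemma is known; the minimax argument is that of~\cite{BHP}.

\begin{lemma}\label{lem:pathwise}
Let $J:\X^{T+1}\to\R$ be continuous. Suppose that
$\sup\E J(M_1,\dots,M_{T+1})<K$, the supremum being over martingales in
$\X$. Then there are continuous maps $\xi_t:\X^t\to\R^d$ such that
\[
J(w)+\sum_{t=1}^T\ip{\xi_t(w_1,\dots,w_t)}{w_{t+1}-w_t}\le K
\qquad\text{for all }w\in\X^{T+1}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(\mu,\xi)$ be the integral of the left side against a
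probability measure $\mu$ on $\X^{T+1}$. These measures form a weakly
compact convex set, and $\Lambda$ is affine and continuous in each
argument. Sion's minimax theorem gives
$\inf_\xi\max_\mu\Lambda=\max_\mu\inf_\xi\Lambda$. The inner infimum on
the right is $-\infty$ unless $\int\ip{\xi_t}{w_{t+1}-w_t}\,d\mu=0$ for
all $t$ and all continuous $\xi_t$. That condition says that $\mu$ is the
law of a martingale, and then the infimum is $\int J\,d\mu$. Hence some
$\xi$ has $\max_\mu\Lambda(\mu,\xi)<K$. Take $\mu$ to be a point mass.
\end{proof}

\paragraph{General norms:}
Fix $x_0\in\X$, and let $J(w)=\|\sum_{t=1}^T(-1)^t(w_t-x_0)\|$. We have
\[
2\sum_{t=1}^T(-1)^t(w_t-x_0)
=-\sum_{t=1}^T(-1)^t(w_{t+1}-w_t)-(w_1-x_0)+(-1)^T(w_{T+1}-x_0).
\]
By~\eqref{eq:chain}, every martingale therefore has
$\E J\le\frac12\kappa_T+\diam\X\le\frac52\kappa_T$.
Lemma~\ref{lem:pathwise} with $K=3\kappa_T$ proves part (a).

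\paragraph{The simplex:}
On the half-plane $a+b>0$, define the symmetric function
\[
\phi(a,b)=2(a+b)\log(a+b)-\sqrt{a^2+b^2}.
\]
Since $a+b\le\sqrt2\sqrt{a^2+b^2}$,
\begin{equation}\label{eq:second}
\partial_a^2\phi=\frac2{a+b}-\frac{b^2}{(a^2+b^2)^{3/2}}>0,
\qquad
\partial_a\partial_b\phi=\frac2{a+b}+\frac{ab}{(a^2+b^2)^{3/2}}>0 .
\end{equation}
For vectors, let $\Phi(a,b)$ be the sum of $\phi$ over the coordinates.
In the notation of~\eqref{eq:simplexrule},
\[
a_{t-1}+a_t=w_t+\one/d>0,\qquad a_{t+1}-a_{t-1}=w_{t+1}-w_t,\qquad
\xi_t=\nabla_a\Phi(a_{t-1},a_t)-2\cdot\one .
\]
The vector $\one$ is orthogonal to $w_{t+1}-w_t$. Convexity in the first
argument and symmetry thus give
\[
\ip{\xi_t}{w_{t+1}-w_t}\le\Phi(a_{t+1},a_t)-\Phi(a_{t-1},a_t)
=\Phi(a_t,a_{t+1})-\Phi(a_{t-1},a_t).
\]
The sum over $t$ telescopes to $\Phi(a_T,a_{T+1})-\Phi(0,a_1)$. A
positive vector $y$ of total mass $2$ satisfies
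$2\log(2/d)\le\sum_ky_k\log y_k\le2\log2$. Therefore
\[
\Phi(a_T,a_{T+1})\le4\log2-\|a_T\|_1,
\qquad \Phi(0,a_1)\ge4\log(2/d)-2 .
\]
Finally, $(-1)^Ta_T=\sum_{t=1}^T(-1)^t(w_t+\one/d)$. This
proves~\eqref{eq:rule} with $K=4\log d+2$. \qed

\medskip
By the second inequality in~\eqref{eq:second}, each coordinate of $\xi_t$
increases with the same coordinate of $w_t$ when the past is fixed. So
$\xi_t$ is the gradient in $w_t$ of a separable convex function. It
follows that~\eqref{eq:alg} is the optimality condition of a separable
strictly convex problem on $\simplex_d$, as claimed earlier.

\subsection{Proof of Theorem~\ref{thm:rates}}\label{sec:weights}

We need three standard facts about graphs. The diameter bound is the
Chebyshev argument of Chung, Faber and Manteuffel~\cite{CFM}.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] Give each edge of a rooted breadth-first tree twice the number
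of nodes below it as its weight, and give other edges weight zero. These
weights are admissible for every norm, and $\tau\le2\Delta$.
\item[(b)] The weights $c_{ij}=(P_{ij}+P_{ji})/h$ are admissible for the
$\ell_1$-norm, and $\tau\le1/h\le2/\gamma$.
\item[(c)] $\Delta\le\log_2(4n)/\sqrt\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any vector $y$ we have $\sum_i\|u_i-\bar u\|\le2\sum_i\|u_i-y\|$.

(a) Let $y$ be the value at the root, and bound $\|u_i-y\|$ by the sum
along the tree path. The load is twice the average depth.

(b) It is enough to treat scalars $u_i$. Let $y$ be a median, and put
$S_s=\{i:u_i>s\}$. Double stochasticity gives $P(S,S^c)=P(S^c,S)$, so
\[
\sum_i|u_i-y|=\int\min\{|S_s|,|S_s^c|\}\,ds
\le\frac1h\int P(S_s,S_s^c)\,ds
=\frac12\sum_{\{i,j\}\in E}c_{ij}|u_i-u_j| .
\]
The entries of $P$ sum to $n$, so $\tau\le1/h$. Also
$P(S,S^c)=\one_S^\top(I-P)\one_S\ge\gamma|S|(1-|S|/n)$, which gives
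$h\ge\gamma/2$.

(c) Put $\sigma=\sigma_2(P)$ and $\bar P=(P+P^\top)/2$. If $\sigma=0$,
the graph is complete. Otherwise let $C_k$ be the Chebyshev polynomial of
degree $k$. The eigenvalues of $\bar P$ on $\one^\perp$ lie in
$[-\sigma,\sigma]$. Hence $C_k(\bar P/\sigma)/C_k(1/\sigma)$ is within
$1/C_k(1/\sigma)$ of $\one\one^\top/n$ in operator norm. Now
$C_k(1/\sigma)\ge\frac12(1+\sqrt\gamma)^k\ge2^{k\sqrt\gamma-1}$, which
exceeds $n$ once $k>\log_2(2n)/\sqrt\gamma$. For such $k$, a polynomial
of degree $k$ in $\bar P$ has all entries positive, so $\Delta\le k$.
\end{proof}

Apply Theorem~\ref{thm:basic} with horizon $T'=T-2\Delta\ge T/2$. Its
first two terms sum to at most $2RL/\sqrt{T'}\le3RL/\sqrt T$, and the
third is at most $4LK\tau/T$. For part (a), take $K\le3\kappa_T$ and
$\tau\le2\Delta$. For part (b), take $K=4\log d+2\le7\log d$ and the
better of the two sets of weights. \qed

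\subsection{Proof of Corollary~\ref{cor:graphs}}\label{sec:corproof}

We check that $\min\{2\Delta,1/h\}=\order(\tau_G)$, and also verify the
separation used after Proposition~\ref{prop:simplexlower}. Note that
every graph is $(1/3,1)$-separated.

\paragraph{Paths, cycles and grids:}
An edge moves up to $k$ positions along one axis. The diameter is thus
$\order(n/k)$ for paths and cycles, and $\order(\sqrt n/k)$ for grids.
The first and third quarters along one axis are at distance of the same
order.

\paragraph{Random geometric graphs:}
Divide the square into equal cells of side between $r/4$ and $r/3$. With
high probability all cells are occupied. Points in cells that share a
side are adjacent, so $\Delta=\order(1/r)$. The left and right thirds of
the square are at graph distance at least $1/(3r)$, and with high
probability each holds $n/4$ nodes.

\paragraph{Expanders:}
Here $1/h\le2/\gamma=\order(1)$. \qed

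\section{Upper bound in an arbitrary geometry}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. If $T<3\Delta$, any output
will do, since its error is at most $L\diam\X\le2L\kappa_1$. Otherwise
put
\[
N=\lfloor T/(3\Delta)\rfloor\ge T/(6\Delta),\qquad
S=N(\Delta+1)\le T,\qquad s_k=(k-1)(\Delta+1)+1 .
\]
Call the positions $s_1,\dots,s_N$ \emph{shared}, and the other positions
in $\{1,\dots,S\}$ \emph{local}. On $\X^{S+1}$ define
\[
J(w)=2\sum_{s=1}^S\|w_{s+1}-w_s\|
+\Big\|\sum_{e=1}^\Delta\sum_{k=1}^N(w_{s_k+e}-w_{s_k})\Big\| .
\]
Let $w$ be a martingale and fix $e$. The inner sum consists of the
odd-numbered increments of the martingale
$w_{s_1},w_{s_1+e},w_{s_2},w_{s_2+e},\dots$. It equals half the
difference between the sum of all increments and their alternating sum.
Its expected norm is thus at most
$\frac12(\kappa_1+\kappa_{2N})\le\kappa_{2N}$. So
$\E J\le2\rho_T+\Delta\kappa_{2N}$, and Lemma~\ref{lem:pathwise} supplies
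maps $\xi_1,\dots,\xi_S$ for
$K=\frac{13}6\rho_T+\Delta\kappa_{2N}$. Set $\xi_0=0$.

\paragraph{The algorithm:}
We build one sequence $w^i$ for each node $i$. Write
$p^i_s=\xi_s(w^i_1,\dots,w^i_s)-\xi_{s-1}(w^i_1,\dots,w^i_{s-1})$. There
are $N$ phases of $3\Delta$ rounds, and phase $k$ has three parts.
\begin{enumerate}
\item A fixed root, which knows all the sequences so far, chooses a
common value $w^i_{s_k}=y_k\in\X$ such that
$\sum_i\ip{p^i_{s_k}}{x-y_k}\ge0$ for all $x\in\X$. It broadcasts $y_k$.
\item For $s=s_k+1,\dots,s_k+\Delta$, node $i$ obtains
$g^i_s\in\partial f_i(w^i_{s-1})$. It chooses $w^i_s\in\X$ such that
$\ip{g^i_s+Lp^i_s}{x-w^i_s}\ge0$ for all $x\in\X$.
\item The new points are forwarded to the root.
\end{enumerate}
Each choice solves a variational inequality for a continuous map on a
compact convex set, so it exists by Brouwer's theorem. All nodes output
$\bar y=\frac1N\sum_ky_k$.

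\paragraph{Analysis:}
Fix $x^*\in\X$ and set $w^i_{S+1}=x^*$. At a local position,
\[
f_i(w^i_s)-f_i(x^*)\le\ip{g^i_s}{w^i_s-x^*}+2L\|w^i_s-w^i_{s-1}\|
\le L\ip{p^i_s}{x^*-w^i_s}+2L\|w^i_s-w^i_{s-1}\| .
\]
Sum this over $i$ and over local $s$. Add to the right side the
non-negative terms $L\sum_i\ip{p^i_{s_k}}{x^*-y_k}$, and
apply~\eqref{eq:parts}. Let $u_i$ be the mean of the $N\Delta$ local
points of $w^i$, so that the last term of $J(w^i)$ is
$N\Delta\|u_i-\bar y\|$. Convexity and the inequality of
Lemma~\ref{lem:pathwise} give
\[
N\Delta\sum_{i=1}^n\big(f_i(u_i)-f_i(x^*)\big)
\le L\sum_{i=1}^n\big(K-N\Delta\|u_i-\bar y\|\big).
\]
Hence $f(\bar y)-f(x^*)\le LK/(N\Delta)\le6LK/T$. Since
$2N\le\lceil T/\Delta\rceil$, the theorem follows. \qed

\section{Lower bounds}\label{sec:lower}

By scaling we take $L=1$. We first turn a nearly extremal martingale into
a chain of random affine functions. We then average independent copies,
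so that the algorithm can discover the chain only one link at a time.

\subsection{From martingales to chains}

\begin{lemma}\label{lem:links}
Let $N\ge1$. In each of the two cases below, there are a filtration
$(\mathcal H_k)_{k=0}^{N+1}$, a random point $X\in\X$, a number
$\epsilon$, and $\mathcal H_k$-measurable $1$-Lipschitz affine functions
$\lambda_k$ on $\R^d$ with $\E\lambda_k(X)=-\epsilon$.
\begin{enumerate}
\item[(I)] The indices are $1\le k\le N+1$, and
$\epsilon\ge\rho_N/(8N)$. Each $\lambda_k$ is linear, and
$\E[\lambda_k\mid\mathcal H_{k-1}]=0$.
\item[(II)] The indices are $0\le k\le N+1$, and
$\epsilon\ge\kappa_N/(8N)$. We have
$\lambda_k(x)=(-1)^k(c-\ip{H_k}x)$ for a constant $c$ and an
$(\mathcal H_k)$-martingale $H_k$ with $\|H_k\|_*\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a martingale $M_0,\dots,M_N$ that attains at least half of
$\rho_N$ in case (I), or half of $\kappa_N$ in case (II). Extend it to
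all integer times by $M_j=M_0$ for $j<0$ and $M_j=M_N$ for $j>N$. Let
$(\F_j)$ be its filtration, and put $X=M_N$.

A random time shift makes all links equally strong. Let $U$ be
independent of $M$ and uniform on $\{-N,\dots,N-1\}$. Let $\mathcal H_k$
be generated by $U$ and $(M_j)_{j\le k+U}$. For each $1\le k\le N+1$, the
index $k+U$ takes each value in $\{1,\dots,N\}$ with probability
$1/(2N)$.

(I) For $1\le j\le N$, choose an $\F_j$-measurable $Y_j$ with
$\|Y_j\|_*\le1$ and $\ip{Y_j}{M_j-M_{j-1}}=\|M_j-M_{j-1}\|$. Put
$W_j=\frac12(Y_j-\E[Y_j\mid\F_{j-1}])$, and $W_j=0$ for all other $j$.
Then
\[
\E\ip{W_j}X=\E\ip{W_j}{M_j-M_{j-1}}=\tfrac12\E\|M_j-M_{j-1}\| .
\]
Take $\lambda_k(x)=-\ip{W_{k+U}}x$ and
$\epsilon=\frac1{4N}\sum_j\E\|M_j-M_{j-1}\|$.

(II) Let $\Sigma=\sum_j(-1)^j(M_j-M_{j-1})$. Choose an $\F_N$-measurable
$Y$ with $\|Y\|_*\le1$ and $\ip Y\Sigma=\|\Sigma\|$. Put
$Y_j=\E[Y\mid\F_j]$ and $H_k=(-1)^UY_{k+U}$. Orthogonality of martingale
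increments gives $\E\ip{Y_j-Y_{j-1}}X=\E\ip Y{M_j-M_{j-1}}$. Hence, for
$1\le k\le N+1$,
\[
(-1)^k\,\E\ip{H_k-H_{k-1}}X
=\frac1{2N}\sum_{j=1}^N(-1)^j\,\E\ip{Y_j-Y_{j-1}}X
=\frac{\E\|\Sigma\|}{2N}=:2\epsilon .
\]
With $c=\E\ip{H_0}X-\epsilon$, it follows that
$\E\ip{H_k}X=c+(-1)^k\epsilon$ for $0\le k\le N+1$.
\end{proof}

\subsection{The hard instances}

For use on the simplex, we allow queries in a set larger than the
feasible one.

\begin{lemma}\label{lem:hard}
Let $\X\subseteq\Z\subseteq\{x:\|x\|\le B\}$ and
$m\ge(B/(2\kappa_1))^2m_0$. There is a random instance such that every
$T$-round algorithm with queries and outputs in $\Z^m$ has, with
probability at least $1/2$,
\[
f(\widehat x_1)-\min_{\X^m}f\ge\frac{\rho_T}{16\,T}.
\]
If $G$ is $(\theta,D)$-separated, there is another such instance with
right side $\theta\kappa_N/(8N)$, where $N=\lceil T/D\rceil$. In both,
each $f_i$ is a maximum of finitely many $1$-Lipschitz affine functions,
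and its oracle returns one that is active at the query.
\end{lemma}

\begin{proof}
For the first claim, use case (I) of Lemma~\ref{lem:links} with $N=T$,
and set $D=1$. For the second, use case (II). Take $m$ independent copies
$(\lambda^l_k,X^l,\mathcal H^l_k)$. Let $\mathcal G_k$ be generated by
$\mathcal H^1_k,\dots,\mathcal H^m_k$, and put
\[
\ell_k(x)=\frac1m\sum_{l=1}^m\lambda^l_k(x^l),\qquad
X^*=(X^1,\dots,X^m),\qquad
\delta=\frac\epsilon{8N}\ge\frac{\kappa_1}{64\,T^2}.
\]
Call $\ell_k-k\delta$ \emph{piece $k$}. In case (I), every node holds all
the pieces. In case (II), choose sets $A_0,A_1$ of $\lceil\theta n\rceil$
nodes each, at distance at least $D$. Nodes in $A_0$ hold the even
pieces, nodes in $A_1$ hold the odd pieces, and all other nodes have
$f_i=0$. A node's function is the maximum of its pieces, and its oracle
returns the active piece of smallest index.

\emph{An ideal run.}
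Condition on the algorithm's random bits. Divide the $T$ rounds into $N$
epochs of $D$ rounds, the last possibly shorter. In the ideal run, the
oracles ignore all pieces of index above $e$ during epoch $e$. The
answers in epochs up to $e$ are then $\mathcal G_e$-measurable, and the
output $\widehat x_1$ is $\mathcal G_N$-measurable.

Consider a query $x$ in epoch $e$ at a node that holds pieces. Let $k$ be
the node's largest index not exceeding $e$, and let $j>k$ be another of
its indices.
\begin{itemize}
\item In case (I), $k=e$ and $x$ is $\mathcal G_{e-1}$-measurable. Each
$\lambda^l_j(x^l)-\lambda^l_k(x^l)$ has mean zero given
$\mathcal G_{e-1}$.
\item In case (II), $x$ is $\mathcal G_k$-measurable. This is clear if
$k=e$. If $k=e-1$, the only answers so far that can involve piece $e$ are
those given to the opposite set during epoch $e$. They need $D$ rounds to
arrive, so they cannot affect $x$. Since $j$ and $k$ have the same
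parity, each $\lambda^l_j(x^l)-\lambda^l_k(x^l)$ has mean zero given
$\mathcal G_k$.
\end{itemize}

\emph{A good event.}
Consider the following inequalities in the ideal run.
\begin{enumerate}
\item[(i)] $\ell_j(x)-\ell_k(x)\le\delta$ for all $x,k,j$ as above.
\item[(ii)] $\ell_k(X^*)+\epsilon\le\delta$ for all $k$.
\item[(iii)] $-\ell_{N+1}(\widehat x_1)\le\delta$ in case (I), and
$-\ell_N(\widehat x_1)-\ell_{N+1}(\widehat x_1)\le\delta$ in case (II).
\end{enumerate}
Each left side is an average of $m$ terms bounded by $2B$ in absolute
value. The terms are independent with mean zero: conditionally as
described above in (i), unconditionally in (ii), and given $\mathcal G_N$
in (iii). By Hoeffding's inequality, each fails with probability at most
$\exp(-m\delta^2/(8B^2))\le1/(14nT^2)$. There are at most
$nT(N+1)+(N+2)+1\le7nT^2$ inequalities. So all hold with probability at
least $1/2$.

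On this event, (i) gives $\ell_j(x)-j\delta\le\ell_k(x)-k\delta$. The
true oracles thus agree with the ideal ones at every query of the ideal
run. By induction on the rounds, the two runs coincide. In case (I), (ii)
and (iii) give
\[
f(\widehat x_1)-f(X^*)\ge-(N+2)\delta-(\delta-\epsilon)\ge\epsilon/2 .
\]
In case (II), one set holds piece $N$ and the other holds piece $N+1$, so
\[
f(\widehat x_1)-f(X^*)\ge\frac{\lceil\theta n\rceil}n
\big(-(2N+2)\delta-2(\delta-\epsilon)\big)\ge\theta\epsilon .
\]
The bounds on $\epsilon$ in Lemma~\ref{lem:links} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Translate $\X$ so that it contains the origin. Apply
Lemma~\ref{lem:hard} with $\Z=\X$ and $B=\diam\X\le2\kappa_1$. The error
of a feasible output is non-negative, so its expectation over the random
instance is at least half the bound in the lemma. \qed

\subsection{Proofs of Proposition~\ref{prop:simplexlower} and
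Corollary~\ref{cor:worst}}

We use the following estimates, proved in Appendix~\ref{app:simplex}. The
order of the second is due to Neyman~\cite{Ney}.

\begin{lemma}\label{lem:simplex}
On $\simplex_q$ with $q=2^b$, we have $\kappa_N\ge\frac12\min\{N,b\}$ and
$\rho_N\ge\frac12\sqrt{N\min\{N,b\}}$.
\end{lemma}

For Proposition~\ref{prop:simplexlower}, let $q=2^b\le d^{1/4}$ and
$m=q^2m_0$, so that $qm\le d$. Apply Lemma~\ref{lem:hard} with
$\X=\simplex_q$, $\Z=[0,1]^q$ and $B=q$. This is allowed because
$\kappa_1\ge1$. For $x\in\simplex_d$ define
\[
\pi(x)=\big(\min\{mx_j,1\}\big)_{j\le qm}\in\Z^m,\qquad
\widetilde f_i(x)=f_i(\pi(x))+\sum_{j\le qm}\max\{x_j-1/m,\,0\}.
\]
An affine piece of $f_i$ has coefficients in $[-1/m,1/m]$. It gives rise
to a separable function of $x$ whose slope in each of the first $qm$
coordinates lies in $[-1,1]$ below $1/m$ and equals $1$ above it. Hence
$\widetilde f_i$ is convex and $1$-Lipschitz in the $\ell_1$-norm. Its
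value and a subgradient at $x$ can be computed from one oracle answer for
$f_i$ at $\pi(x)$.

An algorithm for the $\widetilde f_i$ thus yields one for the $f_i$, with
output $\pi(\widehat x_1)$. We have $\widetilde f(x)\ge f(\pi(x))$. For
$y\in\simplex_q^m$, the point $y/m$ padded with zeros lies in
$\simplex_d$, and $\widetilde f$ equals $f(y)$ there. Consequently
\[
\widetilde f(\widehat x_1)-\min_{\simplex_d}\widetilde f
\ge f(\pi(\widehat x_1))-\min_{\simplex_q^m}f .
\]
The left side is non-negative, so its expectation is at least half the
bound in Lemma~\ref{lem:hard}. Lemma~\ref{lem:simplex} now gives both
claims.

For Corollary~\ref{cor:worst}, let $N=\lceil T/D\rceil\le2T/D$. Take the
$m_0$th power of $\simplex_{2^N}$, for which $R^2=N\log2$.
Theorem~\ref{thm:lower} and Lemma~\ref{lem:simplex} give error at least
$\theta L/32$. The claim follows since
$R\sqrt{D/T}\le\sqrt{2\log2}<5/4$. \qed

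\section{Conclusions and discussion}

We have shown that the cost of communication in distributed nonsmooth
optimization is governed by martingale transforms in the feasible set.
This gives an additive network penalty in the standard non-Euclidean
geometries, exact rates on the simplex for the usual graph families, and
a proof that the Euclidean rate does not extend to all norms.

Several questions remain. Outside the simplex and Euclidean cases, our
coupling rules come from a minimax argument, so we bound rounds and
oracle calls but not arithmetic. We treat only a fixed, known graph, and
we use a spanning tree for the final average; the random communication
model of~\cite{DAW} is not covered. Our lower bounds need a dimension
polynomial in $T$ and $\log n$, with an exponent we have not optimized.
Finally, the characterization~\eqref{eq:minimax} is open on graphs whose
diameter is much larger than the distance between any two large sets of
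nodes.

\appendix

\section{Dual averaging with known linear terms}\label{app:da}

We prove Lemma~\ref{lem:da}. Let $y(t)=\sum_{s\le t}(g(s)+p(s))$ and
$\mu_t=\min_{x\in\X}\{\ip{y(t)}x+\psi(x)/\alpha(t)\}$, with $y(0)=0$ and
$\mu_0=0$. The point $x(t)$ minimizes
$\ip{y(t)-g(t)}x+\psi(x)/\alpha(t)$. By strong convexity, for all
$x\in\X$,
\[
\ip{y(t)}x+\frac{\psi(x)}{\alpha(t)}
\ge\ip{y(t)}{x(t)}+\frac{\psi(x(t))}{\alpha(t)}
+\ip{g(t)}{x-x(t)}+\frac{\|x-x(t)\|^2}{2\alpha(t)} .
\]
The last two terms sum to at least $-\frac12\alpha(t)\|g(t)\|_*^2$. Since
$\psi\ge0$ and the stepsizes do not increase,
$\ip{y(t-1)}{x(t)}+\psi(x(t))/\alpha(t)\ge\mu_{t-1}$. Therefore
\[
\mu_t\ge\mu_{t-1}+\ip{g(t)+p(t)}{x(t)}-\tfrac12\alpha(t)\|g(t)\|_*^2 .
\]
Sum over $t$ and use $\mu_T\le\ip{y(T)}{x^*}+\psi(x^*)/\alpha(T)$. \qed

\section{Martingales in the simplex}\label{app:simplex}

We prove Lemma~\ref{lem:simplex}. Passing to a face, we may assume that
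$b\le N$. Identify $\simplex_q$ with the probability measures on
$\{\pm1\}^b$, and let $\sigma_1,\sigma_2,\dots$ be independent uniform
signs.

For $0\le k\le b$, let $M_k$ be uniform on the strings that begin with
$\sigma_1,\dots,\sigma_k$. This is a martingale. Let $C_j$ be the set of
strings that first differ from $\sigma$ at position $j$. Then
$M_k(C_j)=2^{k-j}$ for $k<j$, and $M_k(C_j)=0$ for $k\ge j$. Hence
\[
(-1)^{j-1}\sum_{k=1}^b(-1)^k(M_k-M_{k-1})(C_j)
=\frac12+\sum_{i=1}^{j-1}(-1)^{i-1}2^{-i-1}\ge\frac12 .
\]
The sets $C_1,\dots,C_b$ are disjoint, so $\kappa_N\ge\kappa_b\ge b/2$.

For the second bound, let $s=\lfloor N/b\rfloor\ge N/(2b)$, and split
$\sigma_1,\dots,\sigma_{bs}$ into $b$ blocks of length $s$. Let
$\omega_j$ be the sign of the sum of block $j$, with ties counted as
$+1$. Let $M_k$ be the conditional law of $\omega$ given
$\sigma_1,\dots,\sigma_k$. If $k$ is in block $j$, testing against
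$\sigma_k$ times the $j$th coordinate function gives
$\E\|M_k-M_{k-1}\|_1\ge\E[\sigma_k\omega_j]$. The sum over one block is
at least $\E|\sigma_1+\dots+\sigma_s|\ge\sqrt{s/2}$, by Khintchine's
inequality. Thus $\rho_N\ge b\sqrt{s/2}\ge\frac12\sqrt{Nb}$. \qed

\end{document}
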